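\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{The optimal H\"older exponent in the boundary Harnack principle for Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the best H\"older exponent $\alpha(n,L)$ in the boundary Harnack principle depends on the dimension $n\ge3$ and on the Lipschitz constant $L$ of the domain. Up to absolute constants, $1+\log(1/\alpha(n,L))$ equals $1+n\min\{L,L^4\}$. In particular, the exponent stays away from zero in high dimensions exactly when $L=O(n^{-1/4})$, and it tends to one when $L=o(n^{-1/4})$. The lower bounds come from entropy estimates for Brownian motion conditioned to stay in the domain, and the upper bounds from cones with two wells.
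\end{abstract}

\noindent{\bf Keywords:} boundary Harnack principle, Lipschitz domain, conditioned Brownian motion, relative entropy, dimension-free estimate

\noindent{\bf MSC:} 31B25, 60J45, 35B65

\section{Introduction}

The boundary Harnack principle is a basic tool of potential theory. It says that two positive harmonic functions which vanish on the same piece of a Lipschitz boundary have a quotient that is H\"older continuous up to that piece. It is used to identify Martin boundaries, to study harmonic measure and to prove the regularity of free boundaries. The usual proofs, however, run through chains of balls and iteration schemes, and they give an exponent whose dependence on the dimension and on the Lipschitz constant is left unspecified. How large is this exponent really, and for which Lipschitz constants does it survive as the dimension grows? In this paper we answer both questions.

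Let us formulate the problem precisely. Write $x=(x',x_n)\in\R^{n-1}\times\R$. For an $L$-Lipschitz function $\varphi$ on $\R^{n-1}$ with $\varphi(0)=0$, put
$$\Omega:=\{x: x_n>\varphi(x')\}.$$
Consider harmonic functions $u,v$ in $\Omega\cap B(0,1)$ which vanish continuously on $\partial\Omega\cap B(0,1)$, with $v>0$. We denote by $\alpha(n,L)$ the supremum of those $\alpha\in(0,1)$ for which every such quotient $u/v$, for every such $\varphi$, is $\alpha$-H\"older continuous in $\Omega\cap B(0,\rho)$ for some $\rho>0$. Clearly $\alpha(n,L)$ is nonincreasing in $L$. Adding a dummy variable shows that it is nonincreasing in $n$.

The boundedness of $u/v$ is due to Ancona \cite{An}, Dahlberg \cite{Da} and Wu \cite{Wu}, and the inequality $\alpha(n,L)>0$ to Jerison and Kenig \cite{JK}; see also \cite{AC}. Bass and Burdzy \cite{BB} gave a probabilistic proof, and De Silva and Savin \cite{DS} a short analytic one. For fixed $n$ the exponent tends to $1$ as $L\to0$; Torres-Latorre \cite{TL} proves this even for the heat equation, with a smallness condition depending on $n$. In the plane, conformal mapping and Beurling's estimate give $\alpha(2,L)\ge1/2$ for all $L$. For another constant of boundary potential theory, the dimension drop of harmonic measure, the dependence on $n$ was studied in \cite{BG}, and bounds independent of $n$ were found very recently \cite{BJ,Gap}. To our knowledge, the order of $\log(1/\alpha(n,L))$ was known neither as $n\to\infty$ nor, for $n\geq3$, as $L\to\infty$.

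Our first result is the lower bound
$$\alpha(n,L)\ge\exp\big(-C(1+n\min\{L,L^4\})\big),$$
where $C$ is an absolute constant. The second shows that this bound has the right form in every dimension $n\ge3$:
$$\alpha(n,L)\le C\exp\big(-C^{-1}n\min\{L,L^4\}\big).$$
The third describes the range below the threshold. Together they give, as $n\to\infty$,
$$\alpha(n,L_n)\to1\quad\hbox{if } n^{1/4}L_n\to0,\qquad\quad \alpha(n,L_n)\to0\quad\hbox{if } n^{1/4}L_n\to\infty .$$
We do not determine the best value of $C$. The results concern the exponent; the H\"older norm itself may depend on $n$.

One might have expected the threshold $L\approx n^{-1/2}$, since $v$ can vanish to an order comparable with $nL^2$. The reason for the fourth power is as follows. Brownian motion conditioned to stay in $\Omega$ may need a vertical drift of size $\sqrt nL$, but its horizontal drift is at most $L$ times the vertical one. In the vertical direction $\Omega$ is convex, and a large drift does not slow down mixing. Only the horizontal drift counts, and its energy is of order $nL^4$.

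The proofs use F\"ollmer's relation between entropy and the energy of a drift \cite{Fo,Le}. Interpolating between two processes driven by the same noise is an idea of Borell \cite{Bo}, and deriving Harnack-type inequalities by steering one process onto another goes back to \cite{ATW}. We also use Widman's hole-filling device \cite{Wi}, a combination of total variation and Wasserstein bounds in the manner of \cite{HM}, and Agmon's method of exponential weights \cite{Ag}.

\section{Notation and lemmas}

The letter $C$ stands for absolute constants, which may change from line to line. We write $e_n$ for the vertical unit vector and $W=(W',W^n)$ for a standard Brownian motion in $\R^n$. The relative entropy of the law of $\xi$ with respect to the law of $\eta$ is $H(\xi\,|\,\eta)$. Put
$$\zeta:=1+nL^2,\qquad \Lambda:=L^2\zeta=L^2+nL^4,\qquad k:=nL .$$

The domain $\Omega$ is stable under addition of vectors from the cone $\mathcal C:=\{e: e\cdot e_n\ge L|e'|\}$. It is also nearly convex: for $p,q\in\Omega$, $\theta\in[0,1]$ and $A\ge|p'-q'|$,
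\begin{equation}\label{convex}
(1-\theta)p+\theta q+2L\theta(1-\theta)A\,e_n\in\Omega .
\end{equation}
Indeed, the value of $\varphi$ at $(1-\theta)p'+\theta q'$ is at most $\varphi(p')+L\theta A$ and at most $\varphi(q')+L(1-\theta)A$, and we average these two bounds.

A positive harmonic function $h$ in $B(p,d)$ satisfies $|\nabla\log h(p)|\le n/d$. If $L\ge1$ and $z\in\Omega$, then $B(z+re_n,r/(2L))\subset\Omega$. Hence
\begin{equation}\label{grad}
|\nabla\log h(z+re_n)|\le 2k/r
\end{equation}
for every $h$ which is positive and harmonic in this ball.

From the classical theory we need only the following qualitative fact.

\begin{lemma}[\cite{An,Da,Wu}]\label{classical}
If $u,v$ are as in the Introduction, then $u/v$ is bounded in $\Omega\cap B(0,\rho)$ for some $\rho>0$.
\end{lemma}

Truncating $\varphi$ changes neither $\Omega$ near the origin nor the bound $L$. So in Lemmas \ref{V}--\ref{oneside} we assume that $\varphi$ is bounded, a property preserved by dilations. Let $\tau$ be the exit time of $x+W$ from $\Omega$. It is finite because $\Omega$ lies in a half-space. Define
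$$V(x):=x_n-\E[\varphi(x'+W'_\tau)],\qquad \beta=(\beta',\beta_n):=\nabla\log V .$$

\begin{lemma}\label{V}
The function $V$ is positive and harmonic in $\Omega$ and vanishes continuously on $\partial\Omega$. Moreover $V(x+e)\ge V(x)$ for $x\in\Omega$ and $e\in\mathcal C$, and $|\beta'|\le L\beta_n$.
\end{lemma}

\begin{proof}
All boundary points are regular, and $|V(x)-x_n|\le\sup|\varphi|$. Thus $V$ is bounded below and
\begin{equation}\label{inv}
V(x)=\E[V(x+W_t);\,\tau>t].
\end{equation}
Letting $t\to\infty$ gives $V\ge0$, and so $V>0$. The function $V(\cdot+e)-V$ is bounded and harmonic in $\Omega$ and nonnegative on $\partial\Omega$, hence nonnegative. Therefore $\beta\cdot e\ge0$ for all $e\in\mathcal C$, which is the last assertion.
\end{proof}

\begin{definition}
The \emph{conditioned process} from $x\in\Omega$ is the strong solution of
$$dX_s=dW_s+\beta(X_s)\,ds,\qquad X_0=x .$$
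A \emph{competitor} from $x$ on $[0,t]$ is a process $Z_s=x+W_s+\int_0^sb_r\,dr$ which stays in $\Omega$, where $b$ is progressively measurable, $\E\int_0^t|b|^2ds<\infty$, and $\log V(Z_t)$ is integrable.
\end{definition}

The process $X$ is Doob's transform of killed Brownian motion by $V$. By (\ref{inv}) it stays in $\Omega$ for all time. Its law on $[0,t]$ has density $V(x+W_t)1_{\{\tau>t\}}/V(x)$ with respect to the law of $x+W$.

\begin{lemma}\label{var}
For every bounded stopping time $\sigma$,
\begin{equation}\label{cost}
\frac12\,\E\int_0^\sigma|\beta(X_s)|^2ds=\E\log V(X_\sigma)-\log V(x)<\infty .
\end{equation}
For every competitor $Z$ from $x$ on $[0,t]$,
\begin{equation}\label{comp}
0\le H(Z_t\,|\,X_t)\le\frac12\,\E\int_0^t|b_s|^2ds-\E\log V(Z_t)+\log V(x).
\end{equation}
\end{lemma}

\begin{proof}
If $X$ stays in a fixed compact subset of $\Omega$ up to time $\sigma$, then (\ref{cost}) is It\^o's formula. In general we exhaust $\Omega$ by compact sets and use
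$$\E\log V(X_\sigma)=\E[(V\log V)(x+W_{\sigma\wedge\tau})]/V(x),$$
to which dominated convergence applies.

The law of the path $Z$ has entropy at most $\frac12\E\int_0^t|b|^2ds$ with respect to the law of $x+W$; see \cite[Proposition 1]{Le}. Since $Z$ stays in $\Omega$, its entropy with respect to the law of $X$ is obtained by subtracting $\E\log(V(Z_t)/V(x))$. Passing to the time $t$ marginals does not increase entropy.
\end{proof}

In particular, among all competitors with $Z_t=X_t$, the process $X$ has the least energy. We use this to bound the energy
$$e(a,b):=\E\int_a^b|\beta(X_s)|^2ds$$
on each dyadic time interval, uniformly in the starting point.

\begin{lemma}\label{energy}
Let $x\in\Omega$ and $e^*:=\sup_{a>0}e(a,2a)$.

(1) If $L\le1$ and $n\ge4$, then $e^*\le C\zeta$.

(2) If $L\ge1$, then $e^*\le Ck$.
\end{lemma}

\begin{proof}
{\bf Step 1.} We check that $e^*<\infty$. Put $m(t):=\E\log V(X_t)$ and $h(x):=x_n+\sup|\varphi|$. Then $0<V\le h$ in $\Omega$. Comparison with one-dimensional Brownian motion killed at zero gives
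$$\E[V(X_t)]\le\frac{h(x)(h(x)+\sqrt{3t})}{V(x)},\qquad \E\Big[\frac1{V(X_t)}\Big]=\frac{\PP(\tau>t)}{V(x)}\le\frac{h(x)}{V(x)\sqrt t}.$$
By Jensen's inequality, $m(t)-\frac12\log t$ is bounded for $t\ge1$. Since $e(a,b)=2(m(b)-m(a))$ and $e(0,2)<\infty$, we get $e^*<\infty$.

Splitting $[0,t]$ into dyadic intervals and using Minkowski's inequality, we also obtain
\begin{equation}\label{mink}
\E\Big(\int_0^t|\beta(X_s)|\,ds\Big)^2\le9\,te^* .
\end{equation}

\noindent{\bf Step 2.} We prove (1). First we build a cheap process which stays in $\Omega$. The martingale $N_s:=\int_0^s|W'|^{-1}W'\cdot dW'$ is a Brownian motion independent of $W^n$. Let $\rho$ solve
$$d\rho_s=dW^n_s-L\,dN_s+(1+L^2)\rho_s^{-1}ds,\qquad\rho_0=x_n-\varphi(x').$$
Then $\rho/\sqrt{1+L^2}$ is a three-dimensional Bessel process, so $\rho>0$ and $\E\rho_s^{-2}\le1/s$. The process
$$\Xi_s:=(x'+W'_s,\ \varphi(x')+L|W'_s|+\rho_s)$$
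stays in $\Omega$. By It\^o's formula,
$$\Xi_s=x+W_s+e_n\int_0^sq_r\,dr,\qquad q_s:=\frac{L(n-2)}{2|W'_s|}+\frac{1+L^2}{\rho_s}.$$
As $\E|W'_s|^{-2}=1/((n-3)s)$, we have $\E q_s^2\le C\zeta/s$.

Put $e_j:=e(2^j,2^{j+1})$ and $T_j:=\sum_{i\le j}2^{(i-j)/2}e_i$. The process $U_s:=\int_0^s(|\beta(X_r)|+q_r)\,dr$ dominates $|\Xi_s-X_s|$. The Minkowski and Cauchy--Schwarz inequalities give
$$\E U_{2^{j+1}}^2\le C2^j(\zeta+T_j).$$
Fix integers $j$ and $l\ge1$, and let $a=2^{j-l}$, $b=2^{j+l}$. Let $\theta$ be the continuous function which is $0$ outside $[a,2b]$, is $1$ on $[2a,b]$, and is linear on the two remaining intervals. By (\ref{convex}),
$$Z:=(1-\theta)X+\theta\,\Xi+2L\theta(1-\theta)U\,e_n$$
is a competitor, and $Z_{2b}=X_{2b}$. Its drift is $\beta(X)$ on $[0,a]$ and $qe_n$ on $[2a,b]$. On $[a,2a]$ it is bounded by $C(|\beta(X)|+q+U_{2a}/a)$, and the same holds on $[b,2b]$ with $b$ in place of $a$. Lemma \ref{var} therefore yields
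\begin{equation}\label{hole}
\sum_{|i-j|<l}e_i\le C_0(l\zeta+T_{j-l}+T_{j+l})
\end{equation}
with an absolute constant $C_0$.

Let $M$ be the least integer with $M\ge16C_0$, and let $S$ be the supremum of the sums of $M$ consecutive terms $e_i$. By Step 1, $S<\infty$. A sum of $M$ consecutive terms $T_i$ is at most $4S$. Averaging (\ref{hole}) over $M\le l<2M$ and taking the supremum in $j$, we find
$$S\le C_0(2M\zeta+8S/M)\le2C_0M\zeta+S/2 .$$
Since $e^*\le2S$, this proves (1).

\noindent{\bf Step 3.} We prove (2). Given $t>0$, put $r:=\sqrt{kt}$ and $I_t:=\E\int_0^t|\beta(X_s)|\,ds$. Let $g:=\log V(\cdot+re_n)$. Then $\Delta g=-|\nabla g|^2$, and $|\nabla g|\le2k/r$ in $\Omega$ by (\ref{grad}). For every stopping time $\sigma\le t$, It\^o's formula gives
\begin{equation}\label{curtain}
-\frac{2k}{r}I_t-2k\le\E g(X_\sigma)-g(x)\le\frac{2k}{r}I_t .
\end{equation}
Next, apply Lemma \ref{var} to the competitor $X_s+(rs/t)e_n$, and note that $r/t=k/r$. Together with the monotonicity of $V$, this gives
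$$m(t)\le\E g(X_t)\le m(t)+\frac kr I_t+\frac k2 .$$
By (\ref{mink}), $(k/r)I_t\le3\sqrt{ke^*}$. Consequently
$$\big|m(t)-\log V(x+\sqrt{kt}\,e_n)\big|\le C(k+\sqrt{ke^*}).$$
By (\ref{grad}), $\log V(x+\sqrt{kt}\,e_n)$ increases by at most $k$ when $t$ is doubled. Hence $e^*\le C(k+\sqrt{ke^*})$, and (2) follows because $e^*$ is finite.
\end{proof}

The next lemma is the heart of the matter for small $L$. Its bounds contain $\Lambda=L^2\zeta$, although the energy of each process may be as large as $\zeta$.

\begin{lemma}\label{couple}
Let $L\le1$ and $n\ge4$. Let $X$ and $Y$ be the conditioned processes from $x$ and $y$, driven by the same Brownian motion. Then for all $t>0$,
\begin{align}
\E|X_t-Y_t|^2&\le C(|x-y|^2+\Lambda t),\label{wass}\\
H(X_t\,|\,Y_t)&\le C(|x-y|^2/t+\Lambda).\label{ent}
\end{align}
\end{lemma}

\begin{proof}
The difference $D=(D',D^n):=X-Y$ is absolutely continuous, with $\dot D=\beta(X)-\beta(Y)$. Put
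$$A_s:=|x-y|+\int_0^s\big(|\beta'(X_r)|+|\beta'(Y_r)|\big)\,dr .$$
Then $|D'|\le A$. By Lemmas \ref{V} and \ref{energy} and by (\ref{mink}),
\begin{equation}\label{A}
\E\int_a^{2a}\dot A_s^2\,ds\le C\Lambda,\qquad\E A_s^2\le C(|x-y|^2+\Lambda s).
\end{equation}

\noindent{\bf Step 1.} To prove (\ref{wass}) it suffices, by symmetry, to show that the process $G:=(D^n-2A)^+$ satisfies $\E G_t^2\le C\Lambda t$. We have $G_0=0$, and Lemma \ref{energy} gives the rough bounds
\begin{equation}\label{rough}
\E\int_a^{2a}\dot G_s^2\,ds\le C\zeta,\qquad\E G_s^2\le C\zeta s .
\end{equation}

Let $\theta:(0,\infty)\to[0,1]$ be Lipschitz with compact support, let $0<\varepsilon\le1$, and put $\eta:=\varepsilon\theta G$. The process $Y+\eta e_n$ stays in $\Omega$. So does $X-\eta e_n$: where $G>0$ we have $D^n-\eta\ge2A\ge L|D'|$, so that $X-\eta e_n\in Y+\mathcal C$. These two competitors agree with $Y$ and $X$ at large times. Adding the two inequalities of Lemma \ref{var}, we get
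$$\E\int_0^\infty(\dot\eta^2-\dot D^n\dot\eta)\,ds\ge0 .$$
Divide by $\varepsilon$ and let $\varepsilon\to0$. Since $\dot D^n=\dot G+2\dot A$ on $\{G>0\}$, and $\dot G=0$ almost everywhere on $\{G=0\}$,
\begin{equation}\label{cacc}
\E\int_0^\infty(\dot G+2\dot A)(\theta\dot G+\dot\theta G)\,ds\le0 .
\end{equation}
By (\ref{A}), (\ref{rough}) and dyadic cut-offs, (\ref{cacc}) remains true for
$$\theta(s):=\min\{s/t,\,t/s\}^{1/5}.$$

Write $\|f\|^2:=\E\int_0^\infty\theta f^2ds$. Then $\|\dot G\|$ and $\|G/s\|$ are finite, and $\|\dot A\|^2\le C\Lambda$. We have $|\dot\theta|\le\theta/(5s)$, so the derivative of $\theta/s$ is at most $-\frac45\theta/s^2$. An integration by parts, whose boundary terms vanish by (\ref{rough}), gives Hardy's inequality $\|G/s\|\le\frac52\|\dot G\|$. Now (\ref{cacc}) implies
$$\|\dot G\|^2\le\tfrac12\|\dot G\|^2+3\|\dot A\|\,\|\dot G\|,$$
that is, $\|\dot G\|\le6\|\dot A\|$. Therefore
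$$\E G_t^2\le\|\dot G\|^2\int_0^t\theta^{-1}ds\le C\Lambda t .$$

\noindent{\bf Step 2.} We prove (\ref{ent}) by letting the two processes change places. By scaling we may take $t=2$. Let $\theta(s):=0$ for $s\le1$ and $\theta(s):=\sin^2(\pi(s-1)/2)$ for $1\le s\le2$. Put $\eta:=\theta D$ and $c:=2L\theta(1-\theta)A$. By (\ref{convex}),
$$Y+\eta+ce_n\qquad\hbox{and}\qquad X-\eta+ce_n$$
are competitors from $y$ and from $x$. At time $2$ they equal $X_2$ and $Y_2$, respectively. Add the two inequalities (\ref{comp}) and use (\ref{cost}) to eliminate the values of $V$. We obtain
$$H(X_2\,|\,Y_2)+H(Y_2\,|\,X_2)\le\E\int_1^2\Big(|\dot\eta|^2-\dot D\cdot\dot\eta+\dot c\,\big(\beta_n(X)+\beta_n(Y)\big)+\dot c^2\Big)\,ds .$$
Completing the square in $\dot D$ gives
\begin{align*}
|\dot\eta|^2-\dot D\cdot\dot\eta&=-\theta(1-\theta)|\dot D|^2+(2\theta-1)\dot\theta\,\dot D\cdot D+\dot\theta^2|D|^2\\
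&\le\frac{\dot\theta^2}{4\theta(1-\theta)}|D|^2=\frac{\pi^2}4|D|^2,
\end{align*}
and this term is controlled by (\ref{wass}). By (\ref{A}),
$$\E\int_1^2\dot c^2ds\le CL^2(|x-y|^2+\Lambda).$$
By the Cauchy--Schwarz inequality and Lemma \ref{energy}, the remaining term is at most
$$C\big(L^2\zeta(|x-y|^2+\Lambda)\big)^{1/2}\le C(|x-y|^2+\Lambda).$$
This proves (\ref{ent}).
\end{proof}

For large $L$ the vertical correction in (\ref{convex}) is too expensive. Instead we apply (\ref{grad}) along a lifted copy of the path of $X$.

\begin{lemma}\label{oneside}
Let $L\ge1$. There is an absolute constant $C_1\geq 20$ with the following property. If $x_0\in\Omega$ and $u$ is positive and harmonic in $\Omega\cap B(x_0,C_1L)$, then $w:=u/V$ satisfies
$$w(x)\ge e^{-Ck}\,w(x_0+8Le_n),\qquad x\in\Omega\cap B(x_0,1).$$
\end{lemma}

\begin{proof}
Put $r:=8L$ and $t:=r^2/k$, and let $X$ start from $x$. By (\ref{mink}) and Lemma \ref{energy}, $I_t\le Cr$ and
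$$\E\sup_{s'\le s}|X_{s'}-x|\le C_2r\sqrt{s/t}$$
with an absolute constant $C_2$. Let $\sigma_0$ be the minimum of $t$ and the exit time of $X$ from $B(x,C_2r)$. Then $\PP(\sigma_0<s)\le\sqrt{s/t}$ for $s\le t$, so $\E\log(t/\sigma_0)\le2$. Stopping also when $X$ comes within a sufficiently small distance of $\partial\Omega$, we get a stopping time $\sigma\le\sigma_0$ with $\E\log(t/\sigma)\le3$. Choose $C_1$ so large that $B(x_0,C_1L)$ contains $B(x,(C_2+2)r)$.

Let $Z_s:=X_s+(rs/t)e_n$. We apply It\^o's formula to $\log u(Z)$, with the inequality $p\cdot b-|p|^2/2\le|b|^2/2$, and then use (\ref{cost}):
\begin{align*}
\E\log u(Z_\sigma)-\log u(x)&\le\frac12\,\E\int_0^\sigma|\beta(X_s)+(r/t)e_n|^2ds\\
&\le\E\log V(X_\sigma)-\log V(x)+Ck .
\end{align*}
By (\ref{grad}),
$$\log u(X_\sigma+re_n)\le\log u(Z_\sigma)+2k\log(t/\sigma).$$
The proof of (\ref{curtain}) applies to $u$ as well as to $V$ up to time $\sigma$. Using also the monotonicity of $V$, we get
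\begin{align*}
\E\log u(X_\sigma+re_n)&\ge\log u(x+re_n)-Ck,\\
\E\log V(X_\sigma)&\le\log V(x+re_n)+Ck .
\end{align*}
Combining these inequalities gives $\log w(x+re_n)\le\log w(x)+Ck$.

Finally, $u$ and $V$ are positive and harmonic in $B(x_0+re_n,4)$. So the values of $\log w$ at $x+re_n$ and at $x_0+re_n$ differ by at most $n$.
\end{proof}

The last lemma serves for the examples. Write $x=(y,z,\xi)\in\R\times\R^{n-2}\times\R$. Let $\gamma$ denote the standard Gaussian measure in any dimension, and put
$$Q(f):=\int|\nabla f|^2d\gamma,\qquad\|f\|_\gamma^2:=\int f^2d\gamma .$$
Suppose that $\varphi$ is positively homogeneous of degree one and even in $y$, so that $\Omega$ is a cone. Let $\lambda$ be the bottom of the spectrum of $Q$ on the Gaussian Sobolev space $H^1_0(\Omega,\gamma)$.

\begin{lemma}\label{agmon}
Let $\sigma\ge2$. Suppose that $Q(f)\ge(\lambda+\sigma^2)\|f\|_\gamma^2$ for every $f\in H^1_0(\Omega,\gamma)$ which vanishes for $|y|\ge\sigma$. Then $\alpha(n,L)\le6e^{-\sigma^2/2}$.
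\end{lemma}

\begin{proof}
Each Dirichlet eigenfunction on the spherical section of $\Omega$ extends to a homogeneous harmonic function in $\Omega$ that vanishes on $\partial\Omega$. Such a function of degree $d$ satisfies $-\Delta f+x\cdot\nabla f=df$. By separation of variables, the positive one, $v$, has degree $\lambda$. In the same way, the bottom $\lambda'>\lambda$ of the spectrum among functions odd in $y$ is the degree of an odd one, $u$. The quotient $u/v$ is not constant and is homogeneous of degree $\lambda'-\lambda$. Hence $\alpha(n,L)\le\lambda'-\lambda$.

Normalize $\|v\|_\gamma=1$. For every bounded Lipschitz function $F$ of $y$,
\begin{equation}\label{ims}
Q(Fv)-\lambda\|Fv\|_\gamma^2=\|F'v\|_\gamma^2 .
\end{equation}
Take $F(y):=\exp(\sigma(\sigma-|y|)^+/2)-1$. Then $|F'|\le\sigma(F+1)/2$, and the hypothesis gives $\|Fv\|_\gamma\le\frac12(\|Fv\|_\gamma+1)$. Thus $\|Fv\|_\gamma\le1$, and
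$$\delta:=\int_{\{|y|\le1\}}v^2d\gamma\le(e^{\sigma^2/4}-1)^{-2}\le\min\{1/2,\ 3e^{-\sigma^2/2}\}.$$
Now take $F(y):=\max\{-1,\min\{y,1\}\}$ in (\ref{ims}). Since $v$ is even, $Fv$ is odd, and we obtain $\lambda'-\lambda\le\delta/(1-\delta)\le2\delta$.
\end{proof}

\section{Main result}

We can now state and prove the theorem.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following statements hold for all $n\ge3$ and $L>0$, with $\Theta:=n\min\{L,L^4\}$.

(I) $\alpha(n,L)\ge e^{-C(1+\Theta)}$.

(II) $\alpha(n,L)\le Ce^{-\Theta/C}$.

(III) If $\Lambda=L^2+nL^4\le1/2$, then $\alpha(n,L)\ge1-C/\log(1/\Lambda)$.
\end{theorem}

\begin{proof}
For (I) and (III) we may assume that $\varphi$ is bounded, and also that $n\ge4$, since $\alpha(3,L)\ge\alpha(4,L)$. By Lemma \ref{classical}, the functions $u/V$, $v/V$ and $V/v$ are bounded near the origin. As $u/v=(u/V)/(v/V)$, it suffices to estimate the H\"older exponent of $w:=u/V$.

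We first prove (I) for $L\ge1$. Let $x_0\in\Omega$ be close to the origin and let $r$ be small. Let $m$ and $M$ be the infimum and the supremum of $w$ in $\Omega\cap B(x_0,C_1Lr)$. After a dilation, Lemma \ref{oneside} applies to $u-(m-\varepsilon)V$ and to $(M+\varepsilon)V-u$. Adding the two inequalities and letting $\varepsilon\to0$, we see that the oscillation of $w$ in $\Omega\cap B(x_0,r)$ is at most $(1-e^{-Ck})(M-m)$. By iteration, $w$ is H\"older continuous near the origin with exponent $e^{-Ck}/\log(C_1L)$. Since $k=\Theta$, this gives (I).

Now let $L\le1$. The map $\Phi(x):=(x',x_n-\varphi(x'))$ takes $\Omega$ onto the upper half-space, and $d(x,y):=|\Phi(x)-\Phi(y)|$ lies between $|x-y|/2$ and $2|x-y|$. Put $\Omega_\rho:=\{x\in\Omega:|\Phi(x)|\le\rho\}$. After a dilation and a normalization, $u$ is harmonic in $\Omega_2$ and $|w|\le1$ there. For $\rho\le1$ define
$$\omega(\rho,r):=\sup\{|w(x)-w(y)|:\ x,y\in\Omega_\rho,\ d(x,y)\le r\}.$$

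Fix $x,y\in\Omega_\rho$ with $d(x,y)\le r$, and fix $R>0$, $t>0$ and $\rho<\rho'\le1$. Extend $w$ from $\Omega_{\rho'}$ to a function $\tilde w$ on $\Omega$ by radial projection in the coordinates $\Phi$. The projection is $1$-Lipschitz for $d$, and $\Phi(\Omega_{\rho'})$ is convex. So, with $\omega:=\omega(\rho',R)$,
$$|\tilde w(p)-\tilde w(q)|\le(1+d(p,q)/R)\,\omega,\qquad p,q\in\Omega .$$
The function $w_1(p):=\inf_q\{\tilde w(q)+\omega d(p,q)/R\}$ is therefore $(\omega/R)$-Lipschitz for $d$, and $0\le\tilde w-w_1\le\omega$. Let $X,Y$ be as in Lemma \ref{couple}, and let $\Delta_t$ be the total variation distance between the laws of $X_t$ and $Y_t$, normalized to be at most $1$. By (\ref{wass}),
$$|\E\tilde w(X_t)-\E\tilde w(Y_t)|\le\Big(\Delta_t+\frac{C\sqrt{r^2+\Lambda t}}{R}\Big)\,\omega(\rho',R).$$
The process $w(X)$, stopped when $X$ leaves $\Omega_{\rho'}$, is a bounded martingale. By (\ref{mink}) and Lemma \ref{energy}, $\E\sup_{s\le t}|X_s-x|^2\le Cnt$. Hence
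$$|w(x)-\E\tilde w(X_t)|\le Cnt/(\rho'-\rho)^2,$$
and the same holds for $y$. Take $t=a^2r^2$, $R=Kr$ and $\rho'=\rho+r^{1/4}$, with $a\ge1$ and $K\ge2$. We arrive at
\begin{equation}\label{rec}
\omega(\rho,r)\le\vartheta\,\omega(\rho+r^{1/4},Kr)+Cna^2r^{3/2},
\end{equation}
where $\vartheta$ is any upper bound, uniform in $x$, $y$ and $r$, for
$$\Delta_t+C\sqrt{1+\Lambda a^2}/K .$$

Suppose that $\vartheta=K^{-\alpha}$ with $0<\alpha\le1$. We iterate (\ref{rec}) along $r_j:=K^jr$, starting from $\rho=1/2$. We stop at the last $J$ with $r_J\le r_*$, where $r_*$ is an absolute constant so small that the radii stay below $1$. Since $\vartheta^j=(r/r_j)^\alpha$,
$$\omega(1/2,r)\le2\Big(\frac{Kr}{r_*}\Big)^\alpha+Cna^2r^\alpha\sum_{j<J}r_j^{3/2-\alpha}.$$
The last sum is bounded, so $\alpha(n,L)\ge\alpha$.

It remains to choose $a$ and $K$. With $H:=H(X_t\,|\,Y_t)$, the Pinsker and Bretagnolle--Huber inequalities \cite[Lemmas 2.5 and 2.6]{Ts} state that
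$$\Delta_t\le\sqrt{H/2},\qquad\Delta_t\le1-\tfrac12e^{-H}.$$
By (\ref{ent}), $H\le C(a^{-2}+\Lambda)$.

For (I), take $a=1$. Then $\Delta_t\le1-p$ with $p=\frac12e^{-C(1+\Lambda)}$. With $K=C\sqrt{1+\Lambda}/p$ and $C$ large, we may take $\vartheta=1-p/2$. This gives
$$\alpha\ge\frac{p}{2\log K}\ge e^{-C(1+\Lambda)} .$$
As $\Lambda\le1+\Theta$, statement (I) is proved.

For (III) we may assume that $\Lambda$ is smaller than a suitable absolute constant, since otherwise the assertion is trivial for large $C$. Take $a=K=\Lambda^{-1/2}$. Then $\vartheta=C\sqrt\Lambda$ is admissible, with $C\ge1$, and $\alpha=1-2\log C/\log(1/\Lambda)$. This proves (III).

We turn to (II). It is trivial when $\Theta$ is bounded. By monotonicity in $L$, it is enough to treat the two ranges $L\le L_0$ and $L\ge L_1$, for absolute constants $L_0$ and $L_1$ of our choice.

For small $L$, put $\ell:=L/\sqrt2$ and
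$$\varphi(y,z):=\ell(|z|-|y|).$$
Let $\kappa:=\ell\sqrt n$ and $s:=\ell\kappa$. Since $s^2=\Theta/4$, we may assume that $s$ is large; then so are $\kappa$ and $n$. Let $\mu(a)$ be the bottom of the Dirichlet spectrum of $Q$ on
$$\Gamma_a:=\{(z,\xi):\xi>\ell|z|-a\}.$$
Put $\mu:=\mu(0)$, and let $f$ be the ground state of $\Gamma_0$, with $\|f\|_\gamma=1$.

We first estimate $\mu$ and $f$. Consider the test function $\chi e^{(2\kappa+1)\xi/2}$, where $\chi:=\min\{1,(\xi-\ell|z|)^+\}$. Under the Gaussian measure shifted by $2\kappa+1$ in $\xi$, the event $\{\chi=1\}$ has probability at least $3/8$. Hence $\mu\le C\kappa^2$. Next, let $J:=\int|z|f^2d\gamma$. Integration by parts against the field $z/|z|$, followed by Jensen's inequality, gives $J\ge(n-3)/J-2\sqrt\mu$. Thus $J\ge\sqrt{n-3}-\sqrt\mu\ge\sqrt n/2$ if $L_0$ is small, and
\begin{equation}\label{height}
\int\xi f^2d\gamma\ge\ell J\ge\kappa/2 .
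\end{equation}

The translation $g\mapsto g_a(z,\xi):=g(z,\xi+a)e^{-a\xi/2-a^2/4}$ preserves $\|g\|_\gamma$ and carries functions on $\Gamma_0$ to functions on $\Gamma_a$. If $\|g\|_\gamma=1$, then
\begin{equation}\label{shift}
Q(g_a)=\int\Big|\nabla g-\frac a2\,ge_n\Big|^2d\gamma=Q(g)-\frac a2\int\xi g^2d\gamma+\frac{a^2}4 .
\end{equation}
In particular $|\sqrt{Q(g_a)}-\sqrt{Q(g)}|\le|a|/2$, and so
\begin{equation}\label{fibre}
\mu(a)\ge\mu-a\sqrt\mu,\qquad a\ge0 .
\end{equation}

Let $b:=s/6$. In one variable, $y^+$ has Rayleigh quotient $1$. Translating it as above gives a normalized function $\psi(y)$, supported in $[b,\infty)$, with $Q(\psi)\le(1+b/2)^2$. The product $\psi(y)f_{\ell b}(z,\xi)$ belongs to $H^1_0(\Omega,\gamma)$. By (\ref{height}) and (\ref{shift}),
$$\lambda\le\mu-\frac{bs}4+\frac{b^2}4+\Big(1+\frac b2\Big)^2\le\mu+2-\frac{s^2}{48}.$$
On the other hand, the section of $\Omega$ at $y$ is $\Gamma_{\ell|y|}$. By (\ref{fibre}), a function in $H^1_0(\Omega,\gamma)$ which vanishes for $|y|\ge\sigma$ has Rayleigh quotient at least
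$$\mu(\ell\sigma)\ge\mu-C\sigma s .$$
If $\sigma=cs$ with a small absolute constant $c$, and $s$ is large, this is at least $\lambda+\sigma^2$. Lemma \ref{agmon} now gives $\alpha(n,L)\le6e^{-c^2\Theta/8}$.

For large $L$, put $\ell:=L/2$ and
$$\varphi(y,z):=\ell|z|-|y| ,$$
which is $L$-Lipschitz. The section of $\Omega$ at $(y,\xi)$ is the ball in $\R^{n-2}$ of radius $h/\ell$, where $h:=\xi+|y|$. Let $j^2$ be the first Dirichlet eigenvalue of the unit ball of $\R^{n-2}$. From $(n-2)\int g^2=-2\int g\,z\cdot\nabla g$ we get $j\ge(n-2)/2$. Put $P:=j\ell$, so that $P\ge\Theta/12$. If $g$ is $f$ multiplied by the square root of the Gaussian density, then
\begin{equation}\label{osc}
Q(f)+\frac n2\|f\|_\gamma^2=\int\Big(|\nabla g|^2+\frac{|x|^2}4g^2\Big)dx .
\end{equation}

Let $p^2:=P/\sqrt2$. The product of the square $\{p<y,\xi<p+1\}$ and the ball $\{|z|<2p/\ell\}$ lies in $\Omega$. Taking for $g$ its first Dirichlet eigenfunction, we obtain
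$$\lambda+\frac n2\le2\pi^2+\frac{P^2}{4p^2}+\frac{(p+1)^2}2+\frac{p^2}{\ell^2}\le0.9\,P,$$
provided that $L_1$ is large. Now let $\sigma:=\sqrt P/20$, and let $f\in H^1_0(\Omega,\gamma)$ vanish for $|y|\ge\sigma$. The right side of (\ref{osc}) is at least
$$\int\Big(\frac{P^2}{h^2}+\frac{\xi^2}4\Big)g^2dx .$$
If $h\le\sqrt P$, the bracket is at least $P$. If $h>\sqrt P$ and $|y|<\sigma$, then $\xi\ge0.95\,h$, and the bracket is at least $0.95\,P$. Since $\sigma^2\le0.05\,P$, Lemma \ref{agmon} applies and gives $\alpha(n,L)\le6e^{-P/800}$. This proves (II), and with it the theorem.
\end{proof}

\end{document}
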